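\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{varprop}{Proposition}
\renewcommand{\thevarprop}{\Alph{varprop}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title[Local convergence of non-commutative martingales]
{The local convergence theorem for non-commutative martingales
and harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the local theorems of Doob, Burkholder--Gundy and
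Privalov hold in a finite von Neumann algebra. Classically, a dyadic
martingale converges if and only if it is bounded above, if and only if
its square function is finite, and no integrability is needed. We show
that this fails for operator valued dyadic martingales, and that the
exact price of non-commutativity is the integrability of a logarithm.
More precisely, let $f:(0,1]\to[1,\infty)$ be non-increasing. All regular
martingales bounded above by an operator with singular values at most
$f$ converge bilaterally almost uniformly if and only if
\[
\int_0^1\log f(t)\,dt<\infty .
\]
The same condition is necessary and sufficient for such a bound to force
a finite square function, and for such a bound on the square function to
force convergence.

As an application, we show that it is also the exact condition for the
local Fatou theorem for operator valued harmonic functions.
\end{abstract}

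\maketitle
\setcounter{section}{-1}

\section{Introduction}

Most of the classical martingale inequalities in $L^p$ now have
non-commutative versions. Cuculescu \cite{Cu} obtained the weak type
maximal inequality, Pisier and Xu \cite{PX} the Burkholder--Gundy
inequalities, and Junge \cite{Ju} Doob's inequality. At the endpoint
$p=1$, Randrianantoanina proved that martingale transforms \cite{R1} and
square functions \cite{R2} are of weak type $(1,1)$. The second result
splits the martingale in two, one part being measured by the column
square function and the other by the row square function.

In Burkholder's paper \cite{Bu1}, which is the model for \cite{R1,R2},
the weak type inequalities go together with a statement of a different
nature, which describes where a martingale converges.

\begin{theorem}[\cite{Do,Bu1,Gu,BG}]\label{classical}
Let $(f_n)$ be a real martingale. Assume that the filtration is regular
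(dyadic, for instance) or that $\mathbb E\sup_n|df_n|<\infty$. Then the
sets
\[
\{(f_n)\text{ converges}\},\qquad \{\sup_n f_n<\infty\},\qquad
\Big\{\sum_n|df_n|^2<\infty\Big\}
\]
coincide up to null sets.
\end{theorem}

Its counterpart in harmonic analysis is the local Fatou theorem of
Privalov and Calder\'on \cite{Ca}: a harmonic function has non-tangential
limits at almost every point where it is non-tangentially bounded. Our
aim is to find the non-commutative form of these local theorems.

Several earlier results are close to this question. Martingales bounded
in $L^1$ converge bilaterally almost uniformly (b.a.u.) by \cite{Cu}, and
Hong and Ricard \cite{HR} showed that the word ``bilaterally'' cannot be
removed. Mei \cite{Me} treated Poisson integrals of integrable operator
valued functions. The good-$\lambda$ method of Jiao, Os\c{e}kowski and Wu
\cite{JOW} is designed for large exponents, and the distributional
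inequalities of Jiao, Sukochev, Wu and Zanin \cite{JSWZ} refine the
estimates for $p\ge1$. We know of no previous result that decides whether
a merely finite maximal or square function forces convergence.

It does not, and one can say exactly what must be added. We write $\mu(a)$
for the singular value function of a positive measurable operator $a$.
The remaining terms are defined in Sections~1, 2 and~5.

\begin{theorem}\label{main}
Let $f:(0,1]\to[1,\infty)$ be non-increasing. The following are
equivalent, {\rm(ii)--(v)} being required in all finite von Neumann
algebras with a normalized trace.
\begin{itemize}
\item[(i)] $\int_0^1\log f(t)\,dt<\infty$.
\item[(ii)] A regular self-adjoint martingale converges b.a.u.\ whenever
$x_n\le a$ for all $n$, with $\mu(a)\le f$.
\item[(iii)] A regular self-adjoint $L^2$-martingale has a finite square
function whenever $x_n\le a$ for all $n$, with $\mu(a)\le f$.
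\item[(iv)] A regular martingale converges b.a.u.\ whenever
$\sum_{k\le n}|dx_k|^2\le a^2$ for all $n$, with $\mu(a)\le f$.
\item[(v)] A self-adjoint operator valued harmonic function $u$ on the
disc converges non-tangentially whenever $\pm u\le a(t)$ on the cone at
almost every boundary point $t$, with $\mu(a)\le f$.
\end{itemize}
\end{theorem}

In commutative algebras (ii)--(v) hold for every $f$. Condition (i) says
that $a$ has a finite Fuglede--Kadison determinant. Thus the local theory
holds on the algebra $\M^\Delta$ studied by Haagerup and Schultz
\cite{HS}, and for no larger class of singular value functions.

When (i) fails, the theorems fail everywhere at once. There is then a
dyadic martingale with coefficients in the hyperfinite
$\mathrm{II}_1$ factor which has a finite column square function and
drifts to $+\infty\cdot\one$. Another one converges b.a.u.\ although one
of its transforms is the divergent scalar series $\sum\pm n^{-1/2}$. The
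same construction shows that the classical good-$\lambda$ inequality has
no literal non-commutative version.

The positive statements come from a weak type inequality
(Theorem~\ref{weak}). It has the form of the one in \cite{R2}, with
$\|x\|_1/\lambda$ replaced by $\tau(\log(\one+a/\lambda))$, where $a$ is
only an upper bound for the martingale. It also covers arbitrary
filtrations under Doob's condition on the jumps. From earlier work we use
Cuculescu's projections, the form of Gundy's decomposition in \cite{PR},
and the splitting by predictable triangular truncations of \cite{R2}.
We consider finite traces only, and in (v) we need a two-sided bound.

Section~1 contains the notation and an estimate for determinants, and
Section~2 the facts on martingales that we use. The weak type inequality
is proved in Section~3 and the counterexamples are built in Section~4.
Section~5 treats harmonic functions and completes the proof of
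Theorem~\ref{main}.

\section{Non-commutative spaces and a determinant estimate}

Let $\M$ be a von Neumann algebra with a normal faithful trace $\tau$ such
that $\tau(\one)=1$, and let $\overline\M$ be the $*$-algebra of
measurable operators. For $x\in\overline\M$, put
\[
d_\lambda(x)=\tau(\chi_{(\lambda,\infty)}(|x|)),\qquad
\mu_t(x)=\inf\{\lambda\ge0:d_\lambda(x)\le t\}.
\]
The standard properties of these functions can be found in \cite{FK}. We
write $e^\perp=\one-e$ for a projection $e$. The letter $K$ denotes an
absolute constant.

A sequence $(x_n)$ \emph{converges b.a.u.} if for each $\varepsilon>0$
there is a projection $e$ such that $\tau(e^\perp)<\varepsilon$ and
$\|e(x_n-x_m)e\|_\infty\to0$ as $n,m\to\infty$. Since
$\mu_{2\varepsilon}(x_n-x_m)\le\|e(x_n-x_m)e\|_\infty$, the sequence then
has a limit $x_\infty$ in measure, and
$\|e(x_n-x_\infty)e\|_\infty\to0$.

Let $\M^\Delta=\{x\in\overline\M:\tau(\log^+|x|)<\infty\}$. By
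\cite[Propositions~2.5 and~2.6]{HS}, this is a $*$-algebra on which the
Fuglede--Kadison determinant $\det(x)=\exp\tau(\log|x|)$ is
multiplicative. For $0\le a\in\M^\Delta$ and $\lambda>0$, set
\[
\Lambda_a(\lambda)=\tau\big(\log_2(\one+a/\lambda)\big).
\]
If $a\ne0$, this function decreases continuously from $\infty$ to $0$.
Moreover,
\begin{equation}\label{min}
\int_0^1\min(\mu_t(a),1)\,dt\le\Lambda_a(1).
\end{equation}

\begin{lemma}\label{det}
Let $0\le a\in\M^\Delta$ and $\lambda>0$. For a projection $e$, put
$\ell(e)=\Lambda_{eae}(\lambda)$. Then $\ell$ is increasing. Suppose that
$h=h^*\in\overline\M$, $h\le a$, $p=\chi_{(\lambda,\infty)}(ehe)$, and
that $q\le e-p$ is a projection with $qhq\ge-\lambda q$. Then
\[
\tau(p)\le\ell(e)-\ell(q).
\]
\end{lemma}

\begin{proof}
Compression decreases singular values, so $\ell$ is increasing. We may
take $\lambda=1$. Put $s=p+q$ and $B=\one+sas$. Since $phq=0$,
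\[
B\ge\one+php+qhq\ge\one+p-q\ge2p .
\]
Let $B_0=\one+qaq$ and $c=B_0^{-1}qap$, so that $c=qcp\in\M^\Delta$. We
have $(\one+c)(\one-c)=\one$, and the symmetry $\one-2p$ conjugates
$\one+c$ to $\one-c$. Hence $\det(\one-c)=1$. Expanding gives
\[
(\one-c)^*B(\one-c)=B_0+b=B_0(\one+b),\qquad b=pap-paqc=pbp .
\]
The left side is at least $2p$, because $p(\one-c)=p$. Compressing by $p$,
we get $b\ge p$. Taking determinants,
\[
\ell(e)\ge\ell(s)=\ell(q)+\tau(\log_2(\one+b))\ge\ell(q)+\tau(p).
\qedhere
\]
\end{proof}

The triangular truncation relative to disjoint projections $(\pi_i)$ is
the map $x\mapsto\sum_{i\le j}\pi_ix\pi_j$. It is an orthogonal projection
on $L^2(\M)$. The next result is \cite[Proposition~1.4]{R2}, after each
operator is split into four positive parts.

\begin{proposition}[\cite{R2}]\label{trunc}
Let $\mathcal T_1,\dots,\mathcal T_N$ be triangular truncations, each
relative to its own finite sequence of disjoint projections. For
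$\beta_n\in L^1(\M)$ and $\lambda>0$,
\[
\lambda\,d_\lambda\Big(\big(\textstyle\sum_n
|\mathcal T_n\beta_n|^2\big)^{1/2}\Big)\le K\sum_n\|\beta_n\|_1 .
\]
\end{proposition}

\section{Conditional expectations, martingales and stopping}

Let $(\M_n)_{n\ge0}$ be an increasing sequence of von Neumann subalgebras
of $\M$, with trace preserving conditional expectations $\E_n$. A
\emph{martingale} is a sequence $x=(x_n)_{n\ge0}$ in $L^1(\M)$ with
$\E_n(x_{n+1})=x_n$. We normalize $x_0=0$ and put $dx_n=x_n-x_{n-1}$. An
\emph{$L^2$-martingale} has all its terms in $L^2(\M)$; no uniform bound is
assumed. A \emph{transform} of $x$ is a martingale
$x^\epsilon_n=\sum_{k\le n}\epsilon_kdx_k$ with scalars
$|\epsilon_k|\le1$. We set
\[
S_{C,n}(x)=\Big(\sum_{k\le n}|dx_k|^2\Big)^{1/2},\qquad
s_{C,n}(x)=\Big(\sum_{k\le n}\E_{k-1}|dx_k|^2\Big)^{1/2},
\]
the latter for $L^2$-martingales, and $S_{R,n}(x)=S_{C,n}(x^*)$. We say
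that $x$ \emph{has a finite square function} if $x=y+z$ for two
martingales such that the sequences $(S_{C,n}(y))$ and $(S_{R,n}(z))$ are
bounded in measure.

\begin{proposition}[\cite{Cu}]\label{cuc}
For $0\le h\in L^1(\M)$ and $\lambda>0$, there is a projection $e$ with
$\tau(e^\perp)\le\|h\|_1/\lambda$ and
$\sup_n\|e\E_n(h)e\|_\infty\le\lambda$. Every martingale which converges
in $L^1(\M)$ converges b.a.u.
\end{proposition}

The filtration, and any martingale adapted to it, is \emph{regular} with
constant $R$ if $h\le R\,\E_{n-1}(h)$ for all $n\ge1$ and
$0\le h\in\M_n$. Examples are the operator valued dyadic filtration, the
Clifford filtration, and the filtration $(M_d^{\otimes n})$ of the
hyperfinite factor.

\begin{lemma}\label{hull}
Assume that the filtration is regular. Let $p\in\M_n$ be a projection and
let $\hat p$ be the support of $\E_{n-1}(p)$. Then $\hat p$ is the least
projection of $\M_{n-1}$ above $p$, and $\tau(\hat p)\le R\tau(p)$.
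\end{lemma}

\begin{proof}
For a projection $e\in\M_{n-1}$, faithfulness shows that $epe=0$ if and
only if $e\E_{n-1}(p)e=0$. This gives the first assertion. Put
$g=\E_{n-1}(p)$ and $h=(g+\varepsilon)^{-1/2}p(g+\varepsilon)^{-1/2}$.
Then $\E_{n-1}(h)\le\one$, so $h\le R$. The support of $h$ has trace
$\tau(p)$. Therefore
$\tau(g(g+\varepsilon)^{-1})=\tau(h)\le R\tau(p)$, and we let
$\varepsilon\to0$.
\end{proof}

A \emph{stopping sequence} is a decreasing sequence of projections
$r_n\in\M_n$, $n\ge0$. We write $r=\bigwedge_nr_n$. The following notion
is modelled on the decomposition in \cite{PR}.

\begin{definition}
A martingale $x$ has a \emph{$(\lambda,\eta)$-decomposition} if there are
a stopping sequence $(r_n)$ and martingale difference sequences
$(\alpha_n)$, $(\beta_n)$ such that
$r_{n-1}dx_nr_{n-1}=\alpha_n+\beta_n$ and
\[
\tau(r^\perp)\le\eta,\qquad\sum_n\|\alpha_n\|_2^2\le\lambda^2\eta,\qquad
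\sum_n\|\beta_n\|_1\le\lambda\eta .
\]
\end{definition}

\section{Main results: a logarithmic weak type inequality}

\begin{theorem}\label{weak}
Let $0\le a\in\M^\Delta$. Let $x$ be a martingale which satisfies one of
the following hypotheses for all $n$, and define $\eta$ accordingly.
\begin{itemize}
\item[(a)] $x$ is regular and self-adjoint, and $x_n\le a$. Put
$\eta=R\Lambda_a$.
\item[(b)] $x$ is self-adjoint, $x_n\le a$, and
$x_n\le\theta x_{n-1}+b$ for some fixed $\theta\in[0,1]$ and
$0\le b\in L^1(\M)$. Put
$\eta(\lambda)=\Lambda_a(\lambda)+\|b\|_1/\lambda$.
\item[(c)] $x$ is regular and $S_{C,n}(x)^2\le a^2$. Put
$\eta=R\Lambda_a$.
\item[(d)] $x$ is an $L^2$-martingale and $s_{C,n}(x)^2\le a^2$. Put
$\eta=\Lambda_a$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] for each transform $x^\epsilon$ and each $\lambda>0$, there is
a projection $e$ with $\tau(e^\perp)\le K\eta(\lambda)$ and
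$\sup_n\|ex_n^\epsilon e\|_\infty\le\lambda$;
\item[(ii)] $x$ and all its transforms converge b.a.u.;
\item[(iii)] if $x$ is an $L^2$-martingale, then $x=y+z$ for two
$L^2$-martingales such that, for all $N$ and all $\lambda>0$,
\[
d_\lambda(S_{C,N}(y))+d_\lambda(S_{R,N}(z))\le K\eta(\lambda).
\]
In particular, $x$ has a finite square function.
\end{itemize}
\end{theorem}

For $\theta=1$, the last condition in (b) is Doob's hypothesis that the
jumps have an integrable upper bound. If $a=0$ then $x=0$, so we assume
$a\ne0$. The proof consists of three propositions. The first two produce
decompositions, and the third draws the conclusions.

\begin{varprop}\label{A}
Under {\rm(a)} or {\rm(b)}, $x$ has a
$(\lambda,14\eta(\lambda))$-decomposition for every $\lambda>0$.
\end{varprop}

\begin{proof}
By homogeneity, let $\lambda=1$, and write $\Lambda=\Lambda_a(1)$ and
$\eta=\eta(1)$. Start with $q_0=\one$. Given $q_{n-1}\in\M_{n-1}$, define
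\begin{gather*}
p_n=\chi_{(1,\infty)}(q_{n-1}x_nq_{n-1}),\qquad
r_{n-1}=\begin{cases}q_{n-1}-\hat p_n&\text{in case (a)},\\
q_{n-1}&\text{in case (b)},\end{cases}\\
h_n=r_{n-1}x_nr_{n-1},\qquad q_n=r_{n-1}\chi_{[-1,1]}(h_n).
\end{gather*}
Then $(r_n)$ is a stopping sequence, and $v_n=q_nx_nq_n$ is a contraction.
The spectral theorem gives $h_n=v_n+g_n^+-g_n^-$, where
\[
g_n^+=h_n\chi_{(1,\infty)}(h_n),\qquad
g_n^-=-h_n\chi_{(-\infty,-1)}(h_n).
\]

We first estimate the upward exits. In both cases $q_n\le q_{n-1}-p_n$, so
Lemma~\ref{det} gives $\tau(p_n)\le\ell(q_{n-1})-\ell(q_n)$. Hence
$\sum_n\tau(p_n)\le\Lambda$. In case (a), $r_{n-1}\le q_{n-1}-p_n$, so
$g_n^+=0$, while $\tau(q_{n-1}-r_{n-1})\le R\tau(p_n)$. In case (b), the
$p_n$ are disjoint and
\[
g_n^+=p_nx_np_n\le\theta p_nv_{n-1}p_n+p_nbp_n\le p_n+p_nbp_n .
\]
In either case,
\begin{equation}\label{up}
\sum_n\tau(g_n^+)+\sum_n\tau(q_{n-1}-r_{n-1})\le\eta .
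\end{equation}

The downward exits are controlled by the martingale property. Put
$\delta_n=v_{n-1}-r_{n-1}v_{n-1}r_{n-1}$, so that
$\|\delta_n\|_1\le2\tau(q_{n-1}-r_{n-1})$. We have
\begin{equation}\label{identity}
r_{n-1}dx_nr_{n-1}=v_n-v_{n-1}+\gamma_n,\qquad
\gamma_n=g_n^+-g_n^-+\delta_n .
\end{equation}
The left side has trace zero. Summing and using \eqref{up},
\[
\tau(v_N^-)+\sum_{n\le N}\tau(g_n^-)\le\tau(v_N^+)+2\eta .
\]
If $e$ is the support of $v_N^+$, then $v_N^+=ex_Ne\le eae$. Thus
$\mu(v_N^+)\le\min(\mu(a),1)$, and $\tau(v_N^+)\le\eta$ by \eqref{min}.
Since also $\tau(r_{n-1}-q_n)\le\tau(g_n^++g_n^-)$, we obtain
\[
\|v_N\|_2^2\le\|v_N\|_1\le4\eta,\qquad
\sum_n\|\gamma_n\|_1\le5\eta,\qquad\tau(r^\perp)\le4\eta .
\]

Finally, the left side of \eqref{identity} is annihilated by $\E_{n-1}$.
Consequently
\[
\|v_n-v_{n-1}\|_2^2=\|v_n\|_2^2-\|v_{n-1}\|_2^2+2\tau(v_{n-1}\gamma_n),
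\]
and the sum of these terms is at most $14\eta$. It remains to take
$\alpha_n=(\mathrm{id}-\E_{n-1})(v_n-v_{n-1})$ and
$\beta_n=(\mathrm{id}-\E_{n-1})\gamma_n$.
\end{proof}

\begin{varprop}\label{B}
Under {\rm(c)} or {\rm(d)}, $x$ has a
$(\lambda,3\eta(\lambda))$-decomposition for every $\lambda>0$.
\end{varprop}

\begin{proof}
Again let $\lambda=1$. Let $V_n=S_{C,n}(x)^2$ in case (c) and
$V_n=s_{C,n}(x)^2$ in case (d). Define $q_0=\one$,
$p_n=\chi_{(1,\infty)}(q_{n-1}V_nq_{n-1})$ and $q_n=q_{n-1}-p_n$.
Lemma~\ref{det}, applied to $a^2$, gives
$\sum_n\tau(p_n)\le\Lambda_{a^2}(1)\le2\Lambda_a(1)$.

Put $r_{n-1}=\bigwedge_{k\le n}\hat p_k^{\,\perp}$ in case (c). In case
(d) we have $q_n\in\M_{n-1}$, and we put $r_{n-1}=q_n$. This is a stopping
sequence with $\tau(r^\perp)\le2\eta(1)$. As $r_{n-1}\le q_n$, we have
$0\le r_{n-1}V_nr_{n-1}\le\one$. Summation by parts and \eqref{min} give
\begin{align*}
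\sum_{n\le N}\|dx_nr_{n-1}\|_2^2
&=\sum_{n\le N}\tau\big(r_{n-1}(V_n-V_{n-1})r_{n-1}\big)\\
&\le\tau(r_{N-1}V_Nr_{N-1})+\sum_{n<N}\tau(r_{n-1}-r_n)\le3\eta(1).
\end{align*}
We take $\alpha_n=r_{n-1}dx_nr_{n-1}$ and $\beta_n=0$.
\end{proof}

\begin{varprop}\label{C}
Let $\eta$ decrease continuously from $\infty$ to $0$ on $(0,\infty)$. If
$x$ has a $(\lambda,\eta(\lambda))$-decomposition for every $\lambda$,
then conclusions {\rm(i)--(iii)} of Theorem~\ref{weak} hold.
\end{varprop}

\begin{proof}
Fix $\lambda$ and a corresponding decomposition. Then
$rx_n^\epsilon r=r\tilde x_nr$, where
$\tilde x_n=\sum_{k\le n}\epsilon_k(\alpha_k+\beta_k)$. The martingale
$\tilde x$ converges in $L^1$, hence b.a.u. Since $\tau(r^\perp)$ is as
small as we wish for large $\lambda$, this proves (ii).

For (i), put $A=\sum_k\epsilon_k\alpha_k$. Since
$|\E_nA|^2\le\E_n|A|^2$, Proposition~\ref{cuc} gives a projection $e_1$
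with $\tau(e_1^\perp)\le4\eta(\lambda)$ and
$\|\E_n(A)e_1\|_\infty\le\lambda/2$. Put
$B=\sum_k(|\beta_k|+|\beta_k^*|)$ and $e_2=\chi_{[0,\lambda/2]}(B)$. Then
$\tau(e_2^\perp)\le4\eta(\lambda)$, and the Cauchy--Schwarz inequality
gives
\[
\Big\|e_2\sum_{k\le n}\epsilon_k\beta_ke_2\Big\|_\infty
\le\|e_2Be_2\|_\infty\le\lambda/2 .
\]
So $e=r\wedge e_1\wedge e_2$ works.

For (iii) we follow the construction of \cite{R2}. Choose $\lambda_j$ with
$\eta(\lambda_j)=2^{-j}$, $j\ge0$, and let $(r_n^{(j)})$ be the stopping
sequence at level $\lambda_j$. Put $w_n^{(-1)}=0$ and
\[
w_n^{(j)}=\bigwedge_{i\ge j}r_n^{(i)},\qquad
w^{(j)}=\bigwedge_nw_n^{(j)},\qquad
\pi_{j,n}=w_n^{(j)}-w_n^{(j-1)} .
\]
Then $\tau(\one-w^{(j)})\le2^{1-j}$, and $(\pi_{j,n})_j$ is a partition of
unity in $\M_n$. The $L^2$-convergent sums
\[
dy_n=\sum_{i\le k}\pi_{i,n-1}dx_n\pi_{k,n-1},\qquad
dz_n=\sum_{i>k}\pi_{i,n-1}dx_n\pi_{k,n-1}
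\]
are martingale differences, and $x=y+z$.

The estimate is trivial for $\lambda<\lambda_0$. Let
$\lambda_j\le\lambda<\lambda_{j+1}$, let $\alpha_n,\beta_n$ come from the
decomposition at level $\lambda_j$, and let $\mathcal T_n$ be the
truncation relative to $\pi_{0,n-1},\dots,\pi_{j,n-1}$. These projections
lie under $r_{n-1}^{(j)}$, so
\[
dy_nw^{(j)}=(\mathcal T_n\alpha_n+\mathcal T_n\beta_n)w^{(j)} .
\]
We regard both sides as columns indexed by $n\le N$. Chebyshev's
inequality for the first term and Proposition~\ref{trunc} for the second
give
\[
d_\lambda(S_{C,N}(y))\le2^{1-j}+\frac{4\lambda_j^22^{-j}}{\lambda^2}
+\frac{K\lambda_j2^{-j}}{\lambda}\le K2^{-j}\le2K\eta(\lambda).
\]
The same argument applies to $dz_n^*$, with $\mathcal T_n$ replaced by
$\mathcal T_n$ minus its diagonal part. The diagonal part is harmless,
since it is a contraction on $L^1$ and on $L^2$.
\end{proof}

This completes the proof of Theorem~\ref{weak}.

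\begin{remark}
If $(h_n)_{n\ge0}$ is positive and $\E_n(h_{n+1})=h_n$, then
$x_n=h_0-h_n$ satisfies (b) with $\theta=0$ and $a=b=h_0$. Here
$\eta(\lambda)\le3\|h_0\|_1/\lambda$, so (iii) contains the weak type
$(1,1)$ estimate of \cite[Theorem~3.1]{R2}. Under (a), integration in
$\lambda$ bounds the two square functions in $L^p$ by a multiple of
$\|a\|_p$ for $0<p<1$. This is an analogue of Burkholder's one-sided
inequality \cite{Bu2}.
\end{remark}

\section{Optimality of the logarithm}

Let $\RR$ be the hyperfinite $\mathrm{II}_1$ factor and let $(\zeta_n)$ be
a Rademacher sequence on a probability space $\Omega$. A \emph{dyadic
martingale} is one adapted to the algebras generated by $\RR$ and
$\zeta_1,\dots,\zeta_n$ in $L^\infty(\Omega)\overline\otimes\RR$. It is
regular with $R=2$.

\begin{theorem}\label{counter}
Let $f:(0,1]\to[1,\infty)$ be non-increasing, with
$\int_0^1\log f=\infty$. For each of the following properties there are a
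dyadic $L^2$-martingale $x$ and an operator $a\ge0$ with $\mu(a)\le f$
which satisfy it.
\begin{itemize}
\item[(1)] $x$ is self-adjoint, $\pm x_n\le a$, and $x$ does not converge
in measure.
\item[(2)] $S_{C,n}(x)^2\le a^2$, and $x_n-t_n\one$ converges b.a.u.\ for
some real numbers $t_n\to+\infty$.
\item[(3)] $x$ is self-adjoint, $\pm x_n\le a$, and $x$ converges b.a.u.,
but $x$ does not have a finite square function.
\end{itemize}
\end{theorem}

\noindent\textsc{$\bullet$ The basic block.}
We construct a martingale which, off a small projection, increases
deterministically. As in \cite{JX,HR}, it consists of the upper left
corners of a matrix. Here the matrix is the off-diagonal part of
$-(2^{i-l}\zeta_i\bar\zeta_l)_{i,l}$. The geometric weights force the
kernels of the rank one corners to be very close to one another. All
estimates below are pointwise and use only $|\zeta_i|=1$; this will be
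needed in Section~5.

Let $e_1,\dots,e_m\in\RR$ be disjoint projections of trace $\varepsilon$.
Choose $u_i\in\RR$ with $u_iu_i^*=e_i$ and $u_i^*u_i=e_1$. For
$0\le k\le m$, put
\[
\xi_k=\sum_{i\le k}2^i\zeta_iu_i,\quad
\omega_k=\sum_{i\le k}2^{-i}\bar\zeta_iu_i^*,\quad
\pi_k=\sum_{i\le k}e_i,\quad X_k=\pi_k-\xi_k\omega_k .
\]
Then
\begin{equation}\label{diff}
dX_k=\zeta_kA_k+\bar\zeta_kB_k,\qquad
A_k=-2^ku_k\omega_{k-1},\quad B_k=-2^{-k}\xi_{k-1}u_k^*,
\end{equation}
so $X$ is a martingale. We have $\omega_m\omega_m^*=\kappa e_1$ with
$\kappa=\sum_{i\le m}4^{-i}\le1/3$. Hence $|\omega_m|^2=\kappa h$, where
$h$ is a projection of trace $\varepsilon$.

\begin{lemma}\label{block}
The operators $X_k-\pi_k$, $A_k$ and $B_k$ have norm at most $2^{m+1}$,
and their products on the right with $h^\perp$ have norm at most $2$.
Moreover,
\[
(X_m-\pi_m)h^\perp=0,\qquad\sum_{k\le m}|dX_k|^2\le18\pi_m+2\cdot4^mh .
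\]
\end{lemma}

\begin{proof}
All assertions but the last follow from $\omega_mh^\perp=0$,
$\|\xi_k\|_\infty\le2^{k+1}$, $\|\omega_k\|_\infty\le1$ and
$\|\omega_m-\omega_k\|_\infty\le2^{-k}$. By operator convexity of
$|\cdot|^2$,
\[
|A_k|^2\le2\cdot4^k\big(|\omega_m|^2+|\omega_m-\omega_{k-1}|^2\big)
\le\tfrac23\,4^kh+4\sum_{i\ge k}2^{k-i}e_i .
\]
Thus $\sum_k|A_k|^2\le4^mh+8\pi_m$. Since $|B_k|^2\le e_k$ and
$|dX_k|^2\le2|A_k|^2+2|B_k|^2$, the last assertion follows.
\end{proof}

\noindent\textsc{$\bullet$ Proof of Theorem~\ref{counter}.}
For $j\ge1$, let $m_j'$ be the integer part of
$(\log_4f(2^{1-j})-j)_+$. The hypothesis on $f$ gives
$\sum_j2^{-j}m_j'=\infty$. We can therefore find integers
$0\le m_j\le m_j'$ and a partition of the positive integers into
consecutive finite intervals $J_1,J_2,\dots$ such that
\[
\sum_{j\in J_\nu}2^{-j}m_j=1\qquad(\nu\ge1).
\]
Indeed, take $m_j=m_j'$ as long as the current sum stays below $1$. At the
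first index $j$ where it would not, the deficit is an integer multiple of
$2^{-j}$, and we choose $m_j$ to fill it exactly.

For each $\nu$, split $\one\in\RR$ into projections, $m_j$ of which have
trace $2^{-j}$ for each $j\in J_\nu$. Build block number $j$ on these
$m_j$ projections, and let $h_j$ be its exceptional projection ($h_j=0$ if
$m_j=0$). We run the blocks one after the other, with fresh signs. The
blocks with $j\in J_\nu$ form the $\nu$-th \emph{cycle}. The series
\[
H=\sum_j2^j4^{m_j}h_j
\]
converges in measure. If $2^{-J}\le t<2^{1-J}$, then
$\sum_{j>J}\tau(h_j)\le t$, and so
\begin{equation}\label{H}
\mu_t(H)\le\sum_{j\le J,\ m_j>0}2^j4^{m_j}
\le\sum_{j\le J}2^{-j}f(2^{1-j})\le f(t).
\end{equation}

Let $c_\nu\in[-1,1]$ and $\sigma_\nu=c_1+\dots+c_\nu$. Let $x^c$ be the
martingale obtained by multiplying the differences in the $\nu$-th cycle
by $c_\nu$. By Lemma~\ref{block}, for $n$ in that cycle,
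\begin{equation}\label{shape}
x_n^c=\sigma_{\nu-1}\one+c_\nu y_n+\sum_jz_{n,j}h_j,\qquad
\|y_n\|_\infty\le3,\quad\|z_{n,j}\|_\infty\le2^{m_j+1}.
\end{equation}
Here $y_n=\one$ at the end of the cycle, $z_{n,j}=0$ before block $j$
starts, and $z_{n,j}$ no longer depends on $n$ once that block has ended.
Multiplying by $\bigwedge_{j>J}h_j^\perp$, we see that the last sum in
\eqref{shape} converges b.a.u.\ as $n\to\infty$. We also note that
\begin{equation}\label{real}
\pm\re(zh_j)\le2^{-j}\one+2^{j-2}|zh_j|^2\le2^{-j}\one+2^j4^{m_j}h_j
\end{equation}
whenever $\|z\|_\infty\le2^{m_j+1}$. In view of \eqref{H} and $f\ge1$, it
is enough to obtain (1)--(3) with $a$ or $a^2$ of the form $K\one+H$, and
then to divide by a constant.

(1) Take $c_\nu=(-1)^\nu$ and $x=\re x^c$. By \eqref{shape} and
\eqref{real}, $\pm x_n\le5\cdot\one+H$. Along the ends of the cycles,
$x_n-\sigma_\nu\one$ converges in measure, whereas $\sigma_\nu$ alternates
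between $-1$ and $0$.

(2) Take $c_\nu=1/\nu$ and $x=x^c$. Lemma~\ref{block} gives
\[
S_{C,n}(x)^2\le18\sum_\nu\nu^{-2}\one+H\le30\cdot\one+H .
\]
By \eqref{shape}, $x_n-\sigma_{\nu-1}\one$ converges b.a.u., and
$\sigma_\nu\to+\infty$.

(3) Just before the $\nu$-th cycle, insert an extra step $n_\nu$ with
difference $\gamma_\nu\one$, where $\gamma_\nu$ is $\nu^{-1/2}$ times a
fresh sign. Run the cycle with the predictable coefficient
$c_\nu=-\gamma_\nu$. The resulting martingale equals
$c_\nu(y_n-\one)+\sum_jz_{n,j}h_j$, with $y_{n_\nu}=0$. Its real part $x$
converges b.a.u.\ and satisfies $\pm x_n\le5\cdot\one+H$.

Suppose that $x=y'+z'$, and put $L=\sum_{\nu\le N}1/\nu$. Then
\[
L\one=\sum_{\nu\le N}\gamma_\nu dy'_{n_\nu}
+\sum_{\nu\le N}\gamma_\nu dz'_{n_\nu}.
\]
Applying $\mu_{1/2}$ and the Cauchy--Schwarz inequality, we get
\[
L^{1/2}\le\mu_{1/4}(S_{C,n_N}(y'))+\mu_{1/4}(S_{R,n_N}(z')).
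\]
Since $L\to\infty$, the square function of $x$ is not finite.\qed

\begin{remark}
Use only blocks with $j>J$, take $m_j=2^j$ and $c_\nu=1/(6\nu)$, and stop
at the end $N$ of the $\nu$-th cycle. With
$e=\bigwedge_{j>J}h_j^\perp$ we have $\|S_{C,N}(x)e\|_\infty\le1$ and
$x_Ne=\sigma_\nu e$. So, for all $\varepsilon>0$ and $L>0$, some finite
dyadic martingale satisfies
\[
d_1(S_{C,N}(x))\le\varepsilon,\qquad d_L(x_N)\ge1-\varepsilon .
\]
The good-$\lambda$ inequality
$P(x^*>2\lambda)\le\frac12P(x^*>\lambda)+P(S(x)>\delta\lambda)$ for scalar
dyadic martingales, with $\delta>0$ absolute, therefore has no
non-commutative version in which the maximal function $x^*$ dominates
$|x_N|$ in distribution.
\end{remark}

\section{Application: the local Fatou theorem}

In this section $\M$ has separable predual. Let
$\mathbb T=\mathbb R/\mathbb Z$ and
$\NN=L^\infty(\mathbb T)\overline\otimes\M$. Elements of $\overline\NN$
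are viewed as functions on $\mathbb T$. We parametrize the punctured disc
by $e^{2\pi iz}$, where $z=s+iy$, $s\in\mathbb T$ and $y>0$. The cones are
\[
\Gamma_\alpha(t)=\{s+iy:|s-t|<\alpha y,\ y<1\}.
\]
A function $u$ on the disc with values in $L^1(\M)$ \emph{converges
non-tangentially} if, for all $\beta,\varepsilon>0$, there is a projection
$e\in\NN$ with $\int\tau(e(t)^\perp)\,dt<\varepsilon$ such that
\[
\|e(t)(u(z)-u(z'))e(t)\|_\infty\to0
\]
as $z,z'\to t$ inside $\Gamma_\beta(t)$, uniformly for almost all $t$. In
that case $u(\cdot+iy)$ converges in measure as $y\to0$.

Let $P[E]$ be the Poisson integral of $E$. We use the weak type form of
Mei's maximal inequality \cite[Chapter~3]{Me}. For $0\le E\in L^1(\NN)$
and $\lambda>0$, there is a projection $e\in\NN$ such that
\begin{equation}\label{mei}
\int\tau(e(t)^\perp)\,dt\le\frac{C_\beta\|E\|_1}{\lambda},\qquad
\sup_{z\in\Gamma_\beta(t)}\|e(t)P[E](z)e(t)\|_\infty\le\lambda
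\quad\text{a.e.}
\end{equation}
This is Proposition~\ref{cuc} for Mei's two dyadic filtrations, combined
with the usual domination of the Poisson kernel by averages over
intervals.

\begin{theorem}\label{fatou}
Let $u$ be a self-adjoint harmonic function on the disc with values in
$L^1(\M)$. Let $\alpha>0$ and $0\le a\in\NN^\Delta$, and suppose that
$\pm u\le a(t)$ on $\Gamma_\alpha(t)$ for almost every $t$. Then $u$
converges non-tangentially.
\end{theorem}

\begin{proof}
We may assume $\alpha\le1$. Constants $C$ may depend on $\alpha$ and
$\beta$. Put $\rho=4/\alpha$. For a closed dyadic arc $I$, let
\[
W_I=I\times[\rho|I|/2,\rho|I|],\qquad T_I=I\times(0,\rho|I|],
\]
and let $W_I^*$ be the open $|I|/4$-neighborhood of $W_I$. Write $I\sim J$
if $W_I^*$ meets $W_J^*$. Each $I$ has boundedly many such neighbors, and
they satisfy $1/2\le|J|/|I|\le2$. Choose $n_0\ge3$ with $\rho2^{-n_0}<1$.
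Then $W_I\subset\Gamma_\alpha(t)$ if $|I|\le2^{-n_0}$ and $t\in I$. Fix
$\lambda>0$.

\smallskip
\emph{Step 1: stopping.}
We define projections $q_I\in\M$ for $|I|\le2^{-n_0}$, by induction on the
generation. Let $I'$ be the parent of $I$, with $q_{I'}=\one$ if
$|I|=2^{-n_0}$. Start from $e=q_{I'}$, run through a dense sequence
$(z_i)$ in $W_I$, and at the $i$-th step replace $e$ by
$e'=e\chi_{[-\lambda,\lambda]}(eu(z_i)e)$. Let $q_I$ be the infimum of
these projections, and put $p_I=q_{I'}-q_I$. By continuity,
$\|q_Iuq_I\|_\infty\le\lambda$ on $W_I$.

Let $\ell_t$ be the function of Lemma~\ref{det} for $a(t)$. For almost
every $t\in I$, that lemma applies to $\pm u(z_i)$ and gives
$\tau(e-e')\le2(\ell_t(e)-\ell_t(e'))$. Since $\ell_t$ is increasing,
$\tau(p_I)\le2(\ell_t(q_{I'})-\ell_t(q_I))$. Summing over $I\ni t$ and
integrating, we obtain
\begin{equation}\label{packing}
\sum_I|I|\,\tau(p_I)\le2\Lambda_a(\lambda).
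\end{equation}

\smallskip
\emph{Step 2: a bounded substitute for $u$.}
For $|I|<2^{-n_0}$, put
\[
\F_I=\{Q:|Q|\le2^{-n_0},\ T_Q\cap W_I^*\ne\emptyset\},\qquad
r_I=\bigwedge_{Q\in\F_I}p_Q^\perp .
\]
Put $r_I=0$ for the other arcs. If $|I|<2^{-n_0}$ and $W_J$ meets $W_I^*$,
then $r_I\le\one-\sum_{Q\supset J}p_Q=q_J$. Hence
$\|r_Iur_I\|_\infty\le\lambda$ on $W_I^*$ for every $I$.

Take a smooth partition of unity $(\varphi_I)$ on $\{0<y\le\rho\}$ such
that $\varphi_I$ is supported within distance $|I|/8$ of $W_I$ and
$|\nabla^k\varphi_I|\le C|I|^{-k}$ for $k\le2$. Set
\[
v=\sum_I\varphi_I\,r_Iur_I .
\]
Then $\|v\|_\infty\le\lambda$, and $v$ vanishes near the center of the
disc.

If $\Gamma_\beta(t)$ meets $W_I^*$ and $Q\in\F_I$, then $|I|\le2|Q|$ and
$\operatorname{dist}(t,Q)\le C_0|Q|$, where $C_0=C_0(\alpha,\beta)$. Define
\[
e_0(t)=\bigwedge\{p_Q^\perp:\operatorname{dist}(t,Q)\le C_0|Q|\}.
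\]
Then $e_0(t)ue_0(t)=e_0(t)ve_0(t)$ on the part of $\Gamma_\beta(t)$ below
a fixed height. By \eqref{packing},
$\int\tau(e_0(t)^\perp)\,dt\le C\Lambda_a(\lambda)$, which tends to $0$ as
$\lambda\to\infty$. It therefore suffices to show that $v$ converges
non-tangentially.

\smallskip
\emph{Step 3: the Laplacian of $v$.}
For $I\sim J$, the function $w_{IJ}=r_Jur_J-r_Iur_I$ is harmonic, and its
norm is at most $2\lambda$ on $W_I^*\cap W_J^*$. On $W_I$ we have
\[
\Delta v=\sum_{J\sim I}
\big(\Delta\varphi_J\,w_{IJ}+2\nabla\varphi_J\cdot\nabla w_{IJ}\big).
\]
A disc of radius $|I|/20$ centered in
$W_I\cap\operatorname{supp}\varphi_J$ lies in $W_I^*\cap W_J^*$. We apply
the mean value property with a smooth radial kernel, together with
$\pm w_{IJ}\le|w_{IJ}|$. This gives
\[
\pm\Delta v\le|I|^{-2}F_I\ \text{ on }W_I,\qquad
F_I=C|I|^{-2}\sum_{J\sim I}\int_{W_I^*\cap W_J^*}|w_{IJ}|\in\M .
\]

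Apart from finitely many $I$, comparing both terms of $w_{IJ}$ with the
compression of $u$ by $r_I\wedge r_J$ yields
\[
\|w_{IJ}\|_1\le2\lambda\sum_{Q\in\F_I\triangle\F_J}\tau(p_Q)
\qquad\text{on }W_I^*\cap W_J^* .
\]
If $Q\in\F_I\triangle\F_J$, the connected set $W_I^*\cup W_J^*$ meets the
top or a side of $T_Q$. For a given $Q$ this happens for boundedly many
pairs $I\sim J$ in each generation, and only when $|I|\le4|Q|$. By
\eqref{packing}, it follows that $\sum_I|I|\tau(F_I)<\infty$. In other
words,
\[
F^{(n)}=\sum_{|I|<2^{-n}}\chi_IF_I\longrightarrow0
\quad\text{in }L^1(\NN).
\]

\smallskip
\emph{Step 4: convergence.}
Let $G\ge0$ be the Green function of the disc, normalized by
$-\Delta G(\cdot,z')=\delta_{z'}$. Put
\[
g_I(z)=-\int_{W_I}G(z,z')\Delta v(z')\,dz',\qquad
k_I(z)=|I|^{-2}\int_{W_I}G(z,z')\,dz' .
\]
Then $\pm g_I\le k_IF_I$. The scalar function $k_I$ is continuous on the
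closed disc, vanishes on the circle, is harmonic off $W_I$, and is at most
$C$ on $W_I$. Since $P[\chi_I]\ge1/C$ on $W_I$, the maximum principle
gives $k_I\le CP[\chi_I]$.

Thus $g=\sum_Ig_I$ converges locally uniformly in $L^1(\M)$. Its tail
$g^{(n)}=\sum_{|I|<2^{-n}}g_I$ satisfies $\pm g^{(n)}\le CP[F^{(n)}]$,
while $g-g^{(n)}$ tends to $0$ at the boundary, uniformly in operator
norm. In particular, $g(\cdot+iy)\to0$ in $L^1(\NN)$. The function $v-g$
is harmonic in the disc, so it is the Poisson integral of its values on
each smaller circle. Letting $y\to0$, we find that $v-g=P[\phi]$, where
$\phi\in\NN$ is a weak$^*$ cluster point of $v(\cdot+iy)$.

Let $\phi_n$ be the Fej\'er means of $\phi$, and put
$v_n=P[\phi_n]+g-g^{(n)}$. Each $v_n$ has boundary values uniformly in
operator norm, and
\[
\pm(v-v_n)\le P[E_n],\qquad
E_n=|\phi-\phi_n|+CF^{(n)},\qquad\|E_n\|_1\to0 .
\]
Choose $n_k$ with $\|E_{n_k}\|_1\le\varepsilon4^{-k}$, apply \eqref{mei}
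at level $2^{-k}$, and let $e$ be the infimum of the resulting
projections. Then $\int\tau(e(t)^\perp)\,dt\le C\varepsilon$, and
$\|e(t)(v-v_{n_k})e(t)\|_\infty\le2^{-k}$ on $\Gamma_\beta(t)$ for every
$k$. Hence $v$ converges non-tangentially.
\end{proof}

For the converse, we turn the first example of Section~4 into a lacunary
series.

\begin{proposition}\label{nofatou}
Let $f$ be as in Theorem~\ref{counter}. There are a self-adjoint harmonic
function $u$ with values in $\RR$ and an operator $a\ge0$ with
$\mu(a)\le f$ such that $\pm u\le a(t)$ on $\Gamma_1(t)$ for all $t$, but
$u(\cdot+iy)$ does not converge in measure as $y\to0$.
\end{proposition}

\begin{proof}
Form $x=x^c$ with $c_\nu=(-1)^\nu$ as in Section~4, but with
$\zeta_k(t)=e^{2\pi in_kt}$. Lemma~\ref{block} and
\eqref{H}--\eqref{real} remain valid. As in \eqref{diff},
$dx_k=\zeta_kA_k+\bar\zeta_kB_k$, where $A_k$ and $B_k$ are trigonometric
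polynomials determined by $n_1,\dots,n_{k-1}$. We extend them to entire
functions. If $n_k$ exceeds their degrees, then
\[
P[dx_k](z)=e^{2\pi in_kz}A_k(z)+e^{-2\pi in_k\bar z}B_k(\bar z).
\]

We choose heights $1>y_0>y_1>\cdots\to0$ and the frequencies alternately.
Given $n_1,\dots,n_{k-1}$, take $y_{k-1}$ so small that, for
$z\in\Gamma_1(t)$ with $y\le y_{k-1}$, the operators $P[x_{k-1}](z)$,
$A_k(z)$ and $B_k(\bar z)$ are within $2^{-k}$ of $x_{k-1}(t)$, $A_k(t)$
and $B_k(t)$. Then take $n_k$ so large that
$\|P[dx_k](z)\|_\infty\le2^{-k}$ for $y\ge y_{k-1}$.

The series $U=\sum_kP[dx_k]$ defines a harmonic function, of norm at most
$1$ for $y\ge y_0$. If $z\in\Gamma_1(t)$ and $y_k<y\le y_{k-1}$, then
\[
\|U(z)-x_{k-1}(t)-wA_k(t)-\bar wB_k(t)\|_\infty\le4\cdot2^{-k},
\]
where $w=e^{2\pi in_kz}$ has modulus at most $1$. By Lemma~\ref{block},
\eqref{shape} and \eqref{real}, we get $\pm\re U\le K(\one+H(t))$ on
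$\Gamma_1(t)$. On the other hand, $\|U(\cdot+iy_k)-x_k\|_\infty\to0$, and
$(\re x_k)$ does not converge in measure, by \eqref{shape}. A small
multiple of $\re U$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (i) holds, every $a$ with $\mu(a)\le f$ has
$\tau(\log^+a)<\infty$. Then (ii) and (iii) follow from case (a) of
Theorem~\ref{weak}, (iv) from case (c), and (v) from Theorem~\ref{fatou}.
If (i) fails, parts (1), (3) and (2) of Theorem~\ref{counter} contradict
(ii), (iii) and (iv) respectively, and Proposition~\ref{nofatou}
contradicts (v).
\end{proof}

\end{document}
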